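\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Parabolic Anderson Model in the Hyperbolic Space: Quenched Fluctuations and Complete Localisation}
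\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the parabolic Anderson model (PAM) on $\HH^d$ with a regular, stationary Gaussian potential of finite range. Geng, Wang and Xu proved that $\log u(t,x)\sim L^*t^{5/3}$ almost surely. Under the same assumption, we determine $\log u(t,x)$ up to an error $o(t^{1/3})$ in probability. The centring is given by a deterministic variational formula, whose second term has order $t^{4/3}$. The fluctuations have order $t^{1/3}$ and are Gumbel distributed. We also find the exact almost sure upper and lower envelopes on the scale $t^{1/3}\log t$, and show that the total mass localises on a single island of width $t^{-1/6}$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

Let $d\ge2$ and let $\HH^d$ be the hyperbolic space of curvature $-1$, with base point $o$. We study the long time behaviour of the solution to
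\begin{equation}\label{eq:PAM}
\partial_tu=\Delta u+\xi u,\qquad u(0,\cdot)\equiv1 .
\end{equation}
The hypothesis on the potential is that of Geng, Wang and Xu \cite{GWX25}.

\begin{ass}\label{ass}
$\xi$ is a centred Gaussian field with $\E[\xi(x)\xi(y)]=\sigma^2\varrho(d(x,y))$, where $\sigma>0$ and $\varrho(0)=1$. The even extension of $\varrho$ is $C^2$, and $\varrho=0$ on $[r_0,\infty)$ for some $r_0>0$.
\end{ass}

The main theorem of \cite{GWX25} states that, almost surely,
\begin{equation}\label{eq:GWX}
\log u(t,x)=L^*t^{5/3}+o(t^{5/3}),\qquad L^*=\tfrac35\big(\tfrac45(d-1)\sigma^2\big)^{2/3}.
\end{equation}
That paper asks for the next term, and asks whether the model is completely localised. We answer both questions and continue the expansion down to the scale on which $\log u$ is random. Set
\[
\nu\triangleq d-1,\quad \alpha\triangleq\sqrt{-\varrho''(0)/2},\quad k=k_t\triangleq\big(\tfrac45\nu\sigma^2t\big)^{1/3},\quad \kappa(h)\triangleq\frac\nu2+\sqrt{h+\frac{\nu^2}4}.
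\]
For $h>0$, the cost of producing an eigenvalue $h$ of $\Delta+\xi$ is
\begin{equation}\label{eq:Lambda}
\Lambda(h)\triangleq\inf_{g\in C_c^\infty(\HH^d),\ \|g\|_2=1}\ \frac{\big(h+\int|\nabla g|^2\big)^2}{2\sigma^2\iint\varrho(d(x,y))\,g(x)^2g(y)^2\,dx\,dy}.
\end{equation}
Define
\begin{equation}\label{eq:A}
A_t(h)\triangleq th-\frac{\kappa(h)\Lambda(h)}{\nu},\qquad A_t\triangleq\max_{h>0}A_t(h),
\end{equation}
and let $h_t$ be any maximiser. The following theorem sharpens \eqref{eq:GWX}.

\begin{thm}\label{thm:as}
For every $x\in\HH^d$, almost surely,
\[
\liminf_{t\to\infty}\frac{\log u(t,x)-A_t}{k_t\log k_t}=\frac{2d}{d-1},\qquad
\limsup_{t\to\infty}\frac{\log u(t,x)-A_t}{k_t\log k_t}=\frac{2d+2}{d-1}.
\]
Moreover,
\begin{equation}\label{eq:second}
A_t=L^*t^{5/3}-\frac{\nu+4d\alpha}{5}\big(\tfrac45\nu\sigma^2\big)^{1/3}\,t^{4/3}+o(t^{4/3}).
\end{equation}
\end{thm}

Since the two limits differ, no deterministic function approximates $\log u(t,x)$ almost surely to within $o(t^{1/3}\log t)$. In distribution one can go further. Put
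\[
m_t\triangleq A_t+\frac{2d}{\nu}k_t\log k_t,\qquad a_t\triangleq m_t+c_*k_t,\qquad K\triangleq\frac{16}{\sqrt{30}\,\nu\,\Gamma(d/2)}\Big(\frac{\alpha}{2\sigma}\Big)^d,
\]
where
\begin{equation}\label{eq:cstar}
c_*\triangleq\frac{\log K}{\nu}+\frac1{16\nu}+\int_0^\infty\Big(1-\sqrt{1-\varrho(r)}+\frac{\varrho(r)}8-\frac{e^{-r}\varrho'(r)}{16\sinh r}\Big)dr .
\end{equation}
For a direction $\omega\in S^{d-1}$ at $o$, let $b_\omega$ be the Busemann function: $b_\omega(x)$ is the limit of $d(x,z)-d(o,z)$ as $z\to\infty$ in the direction $\omega$. Let $d\omega$ be the uniform probability measure on $S^{d-1}$, and let $\mathsf g$ be the centred normal law with variance $8\sigma^2/15$.

\begin{thm}\label{thm:law}
For all $x\in\HH^d$ and $y\in\RR$,
\[
\lim_{t\to\infty}\P\big(\log u(t,x)\le a_t+k_ty\big)=\exp\big(-e^{-\nu y}\big).
\]
More generally, let $\{(y_i,\zeta_i,\omega_i)\}$ be a Poisson process with intensity $\nu e^{-\nu y}dy\,\mathsf g(d\zeta)\,d\omega$. Then
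\[
\frac{\log u(t+\tau k_t,x)-a_t-\tau k_th_t}{k_t}\ \Longrightarrow\ \max_i\big\{y_i+\tau\zeta_i-b_{\omega_i}(x)\big\}
\]
in law, for the topology of locally uniform convergence in $(\tau,x)\in\RR\times\HH^d$.
\end{thm}

Let $v(t,x,\cdot)$ be the solution to the same equation with initial datum $\delta_x$. Its total mass is $u(t,x)$. Put $R_t\triangleq\Lambda(h_t)/\nu$.

\begin{thm}\label{thm:loc}
There is a $\xi$-measurable point $Z_t$ with the following properties.
\begin{enumerate}
\item[(i)] The image of the probability measure $v(t,o,y)\,dy/u(t,o)$ under $y\mapsto\sqrt{k_t}\,\exp_{Z_t}^{-1}(y)$ converges to $N(0,\alpha^{-1}\Id)$ in total variation, in probability.
\item[(ii)] The variables $(\log u(t,o)-a_t)/k_t$ and $(d(o,Z_t)-R_t)/k_t^2$ and the direction of $Z_t$ converge jointly in law to independent limits. These are the Gumbel law above, $N\big(0,8/(15\nu^2\sigma^2)\big)$ and $d\omega$.
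\end{enumerate}
\end{thm}

\begin{rem}
At $\tau=0$, the regions in which a given index attains the maximum in Theorem~\ref{thm:law} are the cells of the ideal Poisson--Voronoi tessellation of $\HH^d$ \cite{DCELU23}. In our setting, each cell is the limit of a set of starting points that send their mass to the same island.
\end{rem}

\subsection{Background and motivation}

On $\RR^d$, the quenched growth for regular Gaussian potentials was found by Carmona and Molchanov \cite{CM95}, and the second term by G\"artner, K\"onig and Molchanov \cite{GKM00}. That term comes from a harmonic oscillator. The same oscillator governs the moments, on $\RR^d$ \cite{GK00} and on $\HH^d$ \cite{GX25}. On $\mathbb Z^d$, limit laws and localisation on one site or one island are known for several classes of i.i.d.\ potentials \cite{KLMS09,ST14,FM14,BKS18}. Poisson statistics for the top eigenvalues with correlated Gaussian potentials on $\mathbb Z^d$ are obtained in \cite{CLZ25}. From these works we take the general plan of reducing $\log u$ to a maximum of penalised local eigenvalues.

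\medskip
\textit{Related works in non-Euclidean settings.} Quenched asymptotics on Galton--Watson trees are proved in \cite{HKS21} for doubly exponential potentials. Localisation on critical trees with Pareto potentials is proved in \cite{AP22}. For the present model, \eqref{eq:GWX} is the sharpest earlier result known to us. The picture of a path that travels along a geodesic for time $t/5$ and then rests on a peak is due to \cite{GWX25}, as is the use of the sparseness of high islands. Our proofs do not rely on \eqref{eq:GWX}.

\medskip
\textit{Main novelty.} Two estimates are needed with much more than logarithmic accuracy. One is the weight of a journey of length $t^{4/3}$ through the potential, which we compute up to a factor $e^{o(t^{1/3})}$. The other is the spatial density of high eigenvalues, which we compute up to a factor $1+o(1)$, although $\xi$ need not have differentiable paths. The functional \eqref{eq:Lambda} goes back to the optimal fluctuation method \cite{HL66}. A Cameron--Martin expansion around its optimisers was carried out for white noise in one dimension in \cite{CRR06}.

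\subsection{Outline of the proof}

We use the Feynman--Kac formula $u(t,x)=\EE_x[\exp\int_0^t\xi(W_s)ds]$, where $W$ is generated by $\Delta$. A peak at $z$ with local eigenvalue $h$ contributes roughly $\exp(th-\kappa(h)d(o,z))$, because $\kappa(h)$ is the decay rate of the Green function of $\Delta-h$. The nearest such peak lies at distance about $\Lambda(h)/\nu$. This gives \eqref{eq:A}, with $h_t\sim k^2$.

Peaks with eigenvalue above $h$ have density of order $h^{d-1}e^{-\Lambda(h)}$, and the competitive ones lie in a shell of width $k^2$. Together these give the factor $k^{2d}$ behind $m_t$. One extra unit of distance costs $k$ and multiplies the number of peaks by $e^\nu$, which produces the Gumbel law. Three further effects have order $k$ and appear in \eqref{eq:cstar}. They are the integral of $\xi$ along the geodesic, the fluctuations of the path around the geodesic, and the final approach to the peak.

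\subsection{Comparison with the Euclidean situation}

It is suggested in \cite{GWX25} that the second term might again be determined by the Euclidean Laplacian. This is partly so. The correction in \eqref{eq:second} equals $\frac45d\alpha\,tk+\frac15\nu\,tk$. The first part is the energy $d\alpha k$ of the Euclidean oscillator, paid during the resting time $4t/5$. The second part is the term $\nu/2$ in $\kappa$, paid along a distance $2kt/5$. It is an effect of curvature.

\subsection{Further questions}

We expand $A_t$ in powers of $t$ only to second order. Later terms depend on the behaviour of $\varrho$ at $0$ beyond its second derivative, and we leave them inside \eqref{eq:A}. Theorem~\ref{thm:loc} holds in probability. We do not know whether two islands suffice almost surely, as they do in \cite{KLMS09}. Potentials of infinite range are not treated.

\subsection*{Organisation of the article}

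Section~\ref{sec:BM} treats the journey and Section~\ref{sec:peaks} the peaks. Section~\ref{sec:red} reduces $u$ to a sum over peaks. Theorems~\ref{thm:law} and~\ref{thm:loc} are proved in Section~\ref{sec:law}, and Theorem~\ref{thm:as} in Section~\ref{sec:as}.

\subsection*{Notation}

We write $|x|=d(o,x)$ and $Q_r=B(o,r)$. The symbols $\P,\E$ refer to $\xi$, and $\PP,\EE$ to $W$. All asymptotics are as $k\to\infty$, and $c,C$ are positive constants independent of $k$. We put
\[
R\triangleq\frac{k^4}{2\nu\sigma^2}=\frac{2kt}5,\qquad J\triangleq[k^2-2k^{7/4},\,k^2+2k^{7/4}],\qquad r_1\triangleq r_0+6 .
\]
The \emph{cells} are the Voronoi cells of a fixed maximal $\frac12$-separated set. They have diameter at most $1$, and $O(e^{\nu r})$ of them meet $Q_r$. The top Dirichlet eigenvalue of $\Delta+f$ in a ball $B$ is $\lambda(f;B)$. Ground states are positive and normalised in $L^2$.

By Assumption~\ref{ass}, $x\mapsto\xi(x)$ is a $C^1$ map into $L^2(\P)$. Its derivative $\nabla\xi$ has covariance $2\alpha^2\sigma^2\Id$. Finite range forces $\alpha>0$ and $\varrho<1$ on $(0,\infty)$, so $1-\varrho(r)\asymp r^2\wedge1$. We work with a continuous version of $\xi$. Its Cameron--Martin space $\mathcal H$ consists of the functions $f=\E[N\xi(\cdot)]$, with $N$ in the closed linear span of $\xi$ and $\|f\|^2=\E N^2$.

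\section{Hyperbolic Brownian motion in the random potential}\label{sec:BM}

\subsection{Standard estimates}

Suppose that $w>0$ solves $\Delta w=Vw$, with $|V|\le Ck^2$, in the $\frac12$-neighbourhood of a geodesic segment $[x,x']$. Harnack's inequality, applied along a chain of balls of radius $1/k$, gives
\begin{equation}\label{eq:Harnack}
|\log w(x)-\log w(x')|\le C\big(1+k\,d(x,x')\big).
\end{equation}
For $a\ge1$, the radial function $\cosh^a$ satisfies $\Delta\cosh^a\le a(a+\nu)\cosh^a$. Optional stopping with $a=r/2s$ gives
\begin{equation}\label{eq:exit}
\PP_x\Big(\sup_{[0,s]}d(x,W)\ge r\Big)\le e^{-r^2/5s}\qquad(s\ge1,\ r\ge Cs).
\end{equation}
By Gaussian concentration, a functional of $\xi$ that is $L$-Lipschitz along $\mathcal H$ deviates from its median by more than $y$ with probability at most $2e^{-y^2/2L^2}$. For suprema this is Borell's inequality. In particular,
\begin{equation}\label{eq:Borell}
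\P\Big(\sup_{Q_1}|\xi|\ge y\Big)\le Ce^{-y^2/2\sigma^2+Cy}\qquad(y\ge0).
\end{equation}

\subsection{The weight of a long journey}

Let $T_z$ be the hitting time of $\bar B(z,r_1)$. For $0\le m<\lambda$ define
\begin{align*}
w(x,z;\lambda,m)&\triangleq\EE_x\Big[\exp\int_0^{T_z}\big(\xi(W_s)\wedge m-\lambda\big)ds;\ T_z<\infty\Big],\\
Y(x,z;\lambda,m)&\triangleq\log w(x,z;\lambda,m)+\kappa(\lambda)\big(d(x,z)-r_1\big).
\end{align*}
Let $X(x,z)$ be $1/2k$ times the integral of $\xi$ along the shortest geodesic from $x$ to $\bar B(z,r_1)$. These variables depend only on the field outside $B(z,r_1)$.

\begin{prop}\label{prop:pass}
Fix $A>1$ and $\theta\in(0,1)$.
\begin{enumerate}
\item[(i)] Uniformly in $\lambda\in[k^2/A,Ak^2]$, $0\le m\le\theta\lambda$, $d(x,z)\le Ak^4$ and $0<\beta\le\frac12$,
\[
\E e^{\beta Y}\le\exp\big(C\beta k+C\beta^2k^2\big).
\]
The same holds with $r_1$ replaced by any fixed radius.
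\item[(ii)] Suppose $m=0.9k^2$, $\lambda\sim k^2$ and $d(x,z)\sim R$. Then $\P(Y\le-yk)\le Ce^{-cy^2}$ for $0\le y\le k$, and
\[
\frac{Y-X}{k}\longrightarrow c_1\triangleq\frac1{16\nu}-\frac1{16}\int_0^\infty\frac{e^{-s}\varrho'(s)}{\sinh s}\,ds\quad\text{in probability.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: independent blocks.} Put $r=d(x,z)-r_1$ and $\kappa=\kappa(\lambda)$. We may assume $r\ge1$, since $w\le1$. Use horospherical coordinates $(p,q)\in\RR^\nu\times\RR$, with metric $e^{-2q}|dp|^2+dq^2$, in which $x=(0,0)$ and $z$ lies above $x$ on the axis $\gamma_q=(0,q)$. The target ball lies in $\{q\ge r\}$ and contains $\gamma_r$.

We have $\Delta=\partial_q^2-\nu\partial_q+e^{2q}\Delta_p$, so $\Delta e^{\kappa q}=\lambda e^{\kappa q}$. Under the corresponding Doob transform $\PP^*$,
\[
dq=\mu\,ds+\sqrt2\,d\mathsf B,\qquad dp=\sqrt2\,e^q\,d\mathsf B',\qquad\mu=2\kappa-\nu\asymp k,
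\]
with independent standard Brownian motions $\mathsf B,\mathsf B'$. Let $T$ be the hitting time of level $r$. For functionals $F\ge0$ of the path up to $T$, we have $\EE_x[e^{-\lambda T}F;T<\infty]=e^{-\kappa r}\EE^*F$. Since $T\le T_z$ and $m<\lambda$,
\begin{equation}\label{eq:Yup}
e^Y\le\EE^*\exp\int_0^T\xi(W_s)\wedge m\,ds .
\end{equation}

Let $n=\lceil r\rceil$ and $a=r/n\in[\frac12,1]$, and let $S_j$ be the hitting time of level $ja$. Block $j$ is the path on $[S_j,S_{j+1}]$, restarted at time $0$ and moved by the isometry $(p,q)\mapsto(e^{-ja}(p-p_{S_j}),q-ja)$. The $n$ blocks are i.i.d. Let $\tau_j$ be the duration of block $j$, and let $D_j=\sup_{s\le\tau_j}(|p_s|+|q_s-\mu s|)$, computed in that block. With $U_j=e^{-ja}p_{S_j}$,
\begin{equation}\label{eq:U}
|\mu\tau_j-a|\le D_j,\qquad|U_j|\le\sum_{i<j}e^{-(j-i)/2}D_i .
\end{equation}

Undoing the transform gives $\EE^*e^{\lambda\tau_0}\le e^\kappa$. Hence $\tau_0\le(C+y)/k$ outside a set of probability $e^{-cky}$. Until that time, $q_s-\mu s$ and the coordinates of $p_s$ are martingales with quadratic variation at most $C(1+y)/k$. Therefore
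\begin{equation}\label{eq:D}
\PP^*(D_0>y)\le Ce^{-ck(y\wedge y^2)}\qquad(y>0).
\end{equation}
Call a block \emph{good} if $D_j\le M$, and let $\tau_{\rm bad}$ be the total duration of the other blocks. By H\"older's inequality, for a large constant $M\ge1$,
\[
\EE^*\big[e^{\sqrt\theta\lambda\tau_0};D_0>M\big]\le e^\kappa\,\PP^*(D_0>M)^{1-\sqrt\theta}\le e^{-k}.
\]
It follows that $\EE^*e^{\sqrt\theta\lambda\tau_{\rm bad}}\le2$.

\medskip
\textit{Step 2: subtracting the geodesic integral.} Put $X'=\mu^{-1}\int_0^r\xi(\gamma_q)dq$, so that $\Var X'\le Ck^2$. Define
\[
\Theta_j=\1_{\{j\text{ good}\}}\int_{S_j}^{S_{j+1}}\xi(W_s)ds-\frac1\mu\int_{ja}^{(j+1)a}\xi(\gamma_q)dq,\qquad\Theta=\sum_j\Theta_j .
\]
The exponent in \eqref{eq:Yup} is at most $X'+\Theta+m\tau_{\rm bad}$.

For a fixed path, $\Theta_j$ is a centred Gaussian variable determined by the field in $\{|q-ja|\le M+1\}$. So $\Theta_i$ and $\Theta_j$ are independent when $|i-j|>C$. A good block lasts at most $C/k$, and at time $s$ it is within $C(|U_j|+D_j)$ of $\gamma_{ja+\mu s}$. As $\xi$ is Lipschitz in $L^2(\P)$,
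\begin{equation}\label{eq:Theta}
\|\Theta_j\|_{L^2(\P)}\le Ck^{-1}\min(1,|U_j|+D_j).
\end{equation}
This bound is immediate for bad blocks. In the same way, changing $U_j$ by a vector $U$ changes $\Theta_j$ by at most $Ck^{-1}\min(1,|U|)$ in $L^2(\P)$.

Let $\Sigma=\E[\Theta(W)^2]$ and $\Sigma'=\E[\Theta(W)\Theta(W')]$, where $W'$ is an independent copy of $W$. By \eqref{eq:U}--\eqref{eq:Theta}, $\EE^*\Sigma\le Cnk^{-3}\le Ck$.

Replace block $j$ by another block, with deviation $\tilde D_j$. For $i>j$, this changes $U_i$ by at most $e^{-(i-j)/2}(D_j+\tilde D_j)$. Hence it changes $\Sigma$ and $\Sigma'$ by at most $Ck^{-2}(1+\log(1+D_j+\tilde D_j))$. When the blocks are revealed one at a time, the martingale differences of $\Sigma$ and $\Sigma'$ are thus bounded by $Ck^{-2}(1+\log(1+D_j))$. Each has conditional exponential moments $1+O(k^{-4})$, and there are $O(k^4)$ of them. So, for every fixed real $\beta$,
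\begin{equation}\label{eq:conc}
\EE^*e^{\beta(\Sigma-\EE^*\Sigma)}\le C_\beta,\qquad\EE^*e^{\beta(\Sigma'-\EE^*\Sigma')}\le C_\beta .
\end{equation}
Fubini's theorem and H\"older's inequality with exponent $\theta^{-1/2}$ now give
\begin{equation}\label{eq:YX}
\E e^{Y-X'}\le\EE^*e^{m\tau_{\rm bad}+\Sigma/2}\le Ce^{\EE^*\Sigma/2}\le e^{Ck}.
\end{equation}
Part (i) follows from $\E e^{\beta Y}\le(\E e^{Y-X'})^\beta(\E e^{\beta X'/(1-\beta)})^{1-\beta}$.

\medskip
\textit{Step 3: the means of $\Sigma$ and $\Sigma'$.} Assume from now on the hypotheses of (ii). Then $a\to1$, $\mu\sim2k$ and $n\sim R$. Slow down time by the factor $\mu$, and consider a fixed number of consecutive blocks whose index tends to infinity.

Within each block, $\sqrt\mu(q_s-s)$ is $\sqrt2$ times a Brownian motion, again denoted by $\mathsf B$. The transverse displacement $\sqrt\mu\,e^{-q}p$ of the whole path converges in law to an independent stationary solution of $dO=-O\,ds+\sqrt2\,d\mathsf B'$. Here the effect of remote blocks is controlled by \eqref{eq:U}. The process $O$ has covariance $e^{-|s-s'|}\Id_\nu$. The slowed duration of a block is $a-\sqrt{2/\mu}\,\mathsf B_{\mu\tau_j}$.

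Translate along the axis and expand $\xi$ to first order in $L^2(\P)$. As an $L^2(\P)$-valued random variable, $\mu^{3/2}\Theta_j$ converges in law to
\begin{multline*}
\int_0^1O_s\cdot\nabla^\perp\xi(\gamma_s)ds+\sqrt2\int_0^1\mathsf B_s\,\partial_s\xi(\gamma_s)ds-\sqrt2\,\mathsf B_1\xi(\gamma_1)\\
=\int_0^1O_s\cdot\nabla^\perp\xi(\gamma_s)ds-\sqrt2\int_0^1\xi(\gamma_s)d\mathsf B_s ,
\end{multline*}
jointly for the consecutive blocks. By \eqref{eq:U}--\eqref{eq:Theta}, all moments of $\mu^{3/2}\|\Theta_j\|_{L^2(\P)}$ are bounded. So we may pass to the limit in the expected covariances.

Take two points of the axis at distance $s$, and move them by $\eps$ and $\eps'$ in the same normal direction. The hyperbolic cosine of their distance becomes $\cosh\eps\cosh\eps'\cosh s-\sinh\eps\sinh\eps'$. Hence $\nabla^\perp\xi$ has covariance $-\sigma^2\varrho'(s)(\sinh s)^{-1}\Id_\nu$ at lag $s$. We obtain
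\[
\frac{\mu^3}n\,\EE^*\Sigma\longrightarrow2\sigma^2-2\nu\sigma^2\int_0^\infty\frac{e^{-s}\varrho'(s)}{\sinh s}ds,\qquad\frac{\mu^3}n\,\EE^*\Sigma'\longrightarrow0 .
\]
The second limit holds because the limiting variables are centred in the path. In other words, $\frac12\EE^*\Sigma=c_1k+o(k)$ and $\EE^*\Sigma'=o(k)$. By \eqref{eq:YX} and Markov's inequality, $Y-X'\le c_1k+o(k)$ with probability tending to one.

\medskip
\textit{Step 4: lower bounds.} Let $\mathcal G$ be the event that $D_j\le k^{-1/3}$ for all $j$ and $|\Sigma-\EE^*\Sigma|\le\sqrt k$. By \eqref{eq:D} and \eqref{eq:conc}, $\PP^*(\mathcal G)\to1$. On $\mathcal G$ the path stays within $Ck^{-1/3}$ of $\gamma([0,r])$ and ends within $Ck^{-1/3}$ of $\gamma_r$.

Outside an event of $\P$-probability $e^{-ck^4}$, we have $|\xi|\le k^2/2$ within distance $2r_1+2$ of this segment. In that case $e^{-2k(d(\cdot,z)-r_1)}-e^{-2k}$ is a subsolution for $\Delta+\xi-\lambda$ on $B(z,r_1+1)\setminus\bar B(z,r_1)$. Hence $w(W_T,z;\lambda,m)\ge e^{-Ck^{2/3}}$ on $\mathcal G$. The strong Markov property gives
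\begin{equation}\label{eq:Ylow}
Y\ge X'+\log\Xi-Ck^{2/3},\qquad\Xi\triangleq\EE^*[e^\Theta;\mathcal G].
\end{equation}
By Jensen's inequality, $X'+\log\Xi\ge X'+\EE^*[\Theta\,|\,\mathcal G]-1$. Apart from the constant, this is a centred Gaussian variable with variance $O(k^2)$. This proves the tail bound in (ii).

For the limit we combine a second moment bound with concentration, a device familiar from spin glass theory \cite{Tal03}. By \eqref{eq:conc} and Step 3,
\[
\E\Xi\ge e^{c_1k-o(k)},\qquad\E\Xi^2\le e^{\EE^*\Sigma+\sqrt k}\,\EE^*e^{\Sigma'}\le e^{2c_1k+o(k)} .
\]
The Paley--Zygmund inequality gives $\P(\log\Xi\ge c_1k-o(k))\ge e^{-o(k)}$. Since $\Sigma\le Ck$ on $\mathcal G$, the functional $\log\Xi$ is $C\sqrt k$-Lipschitz along $\mathcal H$. It therefore deviates from its median by $\eps k$ with probability at most $2e^{-c\eps^2k}$. So the median is at least $c_1k-o(k)$, and $\log\Xi\ge c_1k-o(k)$ with probability tending to one. Finally, $X=(1+o(1))X'$, and (ii) follows.
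\end{proof}

\section{High peaks of $\xi$}\label{sec:peaks}

\subsection{Regular profiles}

Fix a smooth radial bump function. Let $\bar f$ be the average of $f$ against this bump, rescaled to have radius $k^{-1/2}$ and mass one.

\begin{defn}
A continuous function $f$ is \emph{$\delta$-regular on $B(z,\ell)$} if $|f(z)-k^2|<\delta k^2$ and
\[
\big|f(x)-f(z)+k^2(1-\varrho(r))\big|<\delta\,(k+k^2r^2)\qquad\text{whenever }r=d(x,z)\le\ell .
\]
A family $f=f_k$ is \emph{regular} if this holds with $\delta\to0$ as $k\to\infty$.
\end{defn}

\begin{lem}\label{lem:centre}
Let $f$ be $\delta$-regular on $B(y,\ell+1)$, with $\ell\ge0$ fixed, $\delta$ small and $k$ large. On $B(y,k^{-1/2})$,
\[
\nabla^2\bar f=-k^2\big(2\alpha^2\Id+O(\delta)+o(1)\big).
\]
In this ball $\bar f$ has a unique critical point $z$. It satisfies $d(y,z)\le C\delta k^{-1/2}$, and $f$ is $C\delta$-regular on $B(z,\ell)$.
\end{lem}

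\begin{proof}
On $B(y,2k^{-1/2})$ we have $f=f(y)-\alpha^2k^2d(\cdot,y)^2+O(\delta k)+o(k)$. Each derivative of the bump costs a factor $\sqrt k$, which gives the Hessian. The radial part of $f$ does not contribute to $\nabla\bar f(y)$, so $|\nabla\bar f(y)|\le C\delta k^{3/2}$. This locates $z$. As $|\varrho'(r)|\le Cr$, moving the centre to $z$ changes $k^2\varrho(r)$ by at most $Ck^2(r+k^{-1/2})\delta k^{-1/2}\le C\delta(k+k^2r^2)$.
\end{proof}

The next lemma combines the harmonic approximation with Agmon's method \cite{Agm82}.

\begin{lem}\label{lem:spec}
Let $B\supset B(z,1)$ be a ball of any radius. Let $f$ be continuous on $\bar B$, regular on $B(z,1)$, and at most $(1-c)k^2$ on $B\setminus B(z,1)$. Let $\lambda_1>\lambda_2$ be the top Dirichlet eigenvalues of $\Delta+f$ in $B$, and let $\phi$ be the ground state. Write $r=d(\cdot,z)$.
\begin{enumerate}
\item[(i)] $\lambda_1=f(z)-(d\alpha+o(1))k$ and $\lambda_1-\lambda_2=(2\alpha+o(1))k$.
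\item[(ii)] $\int e^{2\sqrt kr}\phi^2\le C$ and $0\le\lambda_1-\lambda(f;B(z,1))\le Ce^{-\sqrt k}$.
\item[(iii)] $\|\phi\|_1\asymp k^{-d/4}$. The image of $\phi/\|\phi\|_1$ under $\sqrt k\exp_z^{-1}$ converges in total variation to $N(0,\alpha^{-1}\Id)$.
\item[(iv)] If $f$ is regular on $B(z,r_1+1)\subset B$, then $\log\phi=-k\int_0^{r_1}\sqrt{1-\varrho}+o(k)$ on $\partial B(z,r_1)$.
\item[(v)] If $B=B(z,1)$ and $f+\tilde f$ is also regular on $B$, then
\[
0\le\lambda(f+\tilde f;B)-\lambda_1-\int\tilde f\phi^2\le\frac1{\alpha k}\int\big(\tilde f-\tilde f(z)\big)^2\phi^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Use the coordinate $y=\sqrt k\exp_z^{-1}(x)$. The metric becomes flat on compact sets. The potential $(f(z)-f)/k$ converges locally uniformly to $\alpha^2|y|^2$ and is at least $c\min(|y|^2,k)-1$. So normalised functions of bounded energy are tight and, by Rellich's theorem, precompact. By min-max, the rescaled eigenvalues converge to those of $-\Delta+\alpha^2|y|^2$ on $\RR^d$. The first two of these are $d\alpha$ and $(d+2)\alpha$. The rescaled ground state converges in $L^2$ to a multiple of $e^{-\alpha|y|^2/2}$. This proves (i).

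For a Lipschitz function $\Phi$, testing the eigenvalue equation against $e^{2\Phi}\phi$ gives
\begin{equation}\label{eq:Agmon}
\int\big(\lambda_1-f-|\nabla\Phi|^2\big)e^{2\Phi}\phi^2\le0 .
\end{equation}
For $\Phi=\sqrt kr$, the bracket is at least $-Ck$ everywhere and at least $k$ where $r\ge Ck^{-1/2}$. This gives the first bound in (ii). Multiplying $\phi$ by a cut-off that falls from $1$ to $0$ on $\frac12\le r\le1$ lowers its Rayleigh quotient by $O(\int_{r\ge1/2}\phi^2)$. This gives the second bound. By Cauchy--Schwarz, the first bound also upgrades the $L^2$ convergence to (iii).

For (iv), fix $\eps>0$ and take $\Phi=(1-\eps)k\int_0^{r\wedge r_1}\sqrt{1-\varrho}$. The bracket in \eqref{eq:Agmon} is at least $1$ where $r\ge\eps$, and at least $-Ck^2$ elsewhere. Hence $\int e^{2\Phi}\phi^2\le e^{C\eps k}$, and \eqref{eq:Harnack} turns this into the pointwise upper bound.

Conversely, $\phi\ge1$ somewhere in $B(z,k^{-1/2})$. So $\phi\ge e^{-C\eps k}$ on $\bar B(z,\eps)$ by \eqref{eq:Harnack}. Let $F(r)=\exp(-k\int_0^r(\sqrt{1-\varrho}+\eps))$. On $\eps\le r\le r_1+1$ we have $\Delta F\ge(\lambda_1-f)F\ge0$ for large $k$. The maximum principle gives $\phi\ge e^{-C\eps k}(F-F(r_1+1))$ there. Letting $\eps\to0$ proves (iv).

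For (v), let $H=\Delta+f+\tilde f$, with top eigenvalues $\lambda_1'>\lambda_2'$. Let $\bar\lambda=\langle\phi,H\phi\rangle=\lambda_1+\int\tilde f\phi^2$, which is at most $\lambda_1'$. By regularity and (ii), $\int\tilde f\phi^2=\tilde f(z)+o(k)$. So $\bar\lambda-\lambda_2'\ge\alpha k$ by (i). From $(H-\lambda_1')(H-\lambda_2')\ge0$ we get Temple's inequality $(\lambda_1'-\bar\lambda)(\bar\lambda-\lambda_2')\le\|(H-\bar\lambda)\phi\|_2^2$. The right side is the variance of $\tilde f$ under $\phi^2$, and (v) follows.
\end{proof}

We shall use the following decomposition of $\xi$, in normal coordinates at $o$. Let
\[
G=\nabla\bar\xi(o),\qquad\eta(x)=\xi(x)-\xi(o)\varrho(|x|)-G\cdot x .
\]
By rotation invariance $\E[G\xi(o)]=0$, so $(G,\eta)$ is independent of $\xi(o)$. Also $G\to\nabla\xi(o)$ in $L^2(\P)$. Treating $|x|\le k^{-1/4}$ and $|x|\ge k^{-1/4}$ separately, we find that uniformly on bounded sets
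\begin{equation}\label{eq:eta}
\|\eta(x)\|_{L^2(\P)}=o(k^{-3/2})\,(k+k^2|x|^2).
\end{equation}
If $\phi$ is the ground state of a regular function on $Q_1$, then \eqref{eq:eta} and Lemma~\ref{lem:spec}(ii) give
\begin{equation}\label{eq:trace}
\int\E\big[(\xi(x)-\xi(o)-G\cdot x)^2\big]\phi(x)^2dx=o(1/k).
\end{equation}

\subsection{The variational problem}

By Cauchy--Schwarz, the ratio in \eqref{eq:Lambda} is the least value of $\frac12\|f\|^2$ among $f\in\mathcal H$ with $\int fg^2-\int|\nabla g|^2\ge h$. It is attained by a compactly supported $f$. In particular, $\frac12\|f\|^2\ge\Lambda(h)$ whenever $\lambda(f;B)\ge h$ for some ball $B$. Let $\mathcal H_0=\{f\in\mathcal H:\nabla\bar f(o)=0\}$.

\begin{lem}\label{lem:Lambda}
The following hold uniformly for arguments in $J$.
\begin{enumerate}
\item[(i)] $\Lambda(h)=h^2/2\sigma^2+(d\alpha+o(1))k^3/\sigma^2$, and $\Lambda(h')-\Lambda(h)\sim(h'-h)k^2/\sigma^2$.
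\item[(ii)] Let $f_h$ minimise $\|f\|$ over $\{f\in\mathcal H_0:f(o)\ge h,\ \lambda(f;Q_1)\ge h\}$. Then $f_h$ is regular on $Q_1$, and $\frac12\|f_h\|^2=\Lambda(h)+o(1)$.
\item[(iii)] $\frac12\big[\Lambda(h+\eps)+\Lambda(h-\eps)\big]-\Lambda(h)=(1+o(1))\eps^2/2\sigma^2+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $a\varrho(|\cdot|)$ has norm $a/\sigma$. Taking $a=h+(d\alpha+o(1))k$ and using Lemma~\ref{lem:spec}(i) gives the upper bound for $\Lambda(h)$ in (i). Next, $\sqrt{2\Lambda}$ is an infimum of affine functions with slopes at least $1/\sigma$ and non-negative intercepts. So it is concave and asymptotic to $h/\sigma$, and its slopes decrease to $1/\sigma$. This gives the second claim in (i). Bounding $\sqrt{2\Lambda}$ by a tangent line at $h$ gives the upper bound in (iii).

Suppose that $f=\E[N\xi(\cdot)]$ satisfies $f(o)\ge h$ and $\|f\|^2\le h^2/\sigma^2+Ck^3$. Then $f(o)=h+O(k)$, and $N'=N-f(o)\xi(o)/\sigma^2$ has norm $O(k^{3/2})$. Moreover
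\[
f(x)-f(o)\varrho(|x|)=\E[N'\xi(x)]=\E[N'\eta(x)]+\E[N'G]\cdot x .
\]
The middle expression shows that $f\le(1-c)k^2$ outside $Q_{1/2}$. If $\nabla f(o)=0$ or $\nabla\bar f(o)=0$, then $\E[N'G]=o(k^{3/2})$. In that case \eqref{eq:eta} shows that $f$ is regular on $Q_2$.

Now take a compactly supported $f$ with $\frac12\|f\|^2\le\Lambda(h)+1/k$ and $\lambda(f;B)\ge h$ for a large ball $B$. The previous paragraph applies at its maximum point. By Lemma~\ref{lem:centre}, after an isometry $f$ lies in $\mathcal H_0$ and is regular on $Q_1$. By Lemma~\ref{lem:spec}(i) and (ii), $(1+Ce^{-\sqrt k})f$ is admissible in (ii). Hence $f_h$ exists by weak compactness, and $\frac12\|f_h\|^2=\Lambda(h)+o(1)$. It is regular by the previous paragraph. Lemma~\ref{lem:spec}(i) gives $\sigma\|f_h\|\ge f_h(o)\ge h+(d\alpha-o(1))k$. This completes (i) and (ii).

For the lower bound in (iii), put $f=\frac12(f_{h+\eps}+f_{h-\eps})$ and $\tilde f=\frac12(f_{h+\eps}-f_{h-\eps})$. Let $\phi$ be the ground state of $f$ in $Q_1$. Since $\tilde f\in\mathcal H_0$, \eqref{eq:trace} gives $\int(\tilde f-\tilde f(o))^2\phi^2=o(1/k)\|\tilde f\|^2$. Apply Lemma~\ref{lem:spec}(v) to $\pm\tilde f$ and average. This yields $\lambda(f;Q_1)\ge h-o(k^{-2})\|\tilde f\|^2$. By the parallelogram law,
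\[
\Lambda(h)\le\tfrac12\|f\|^2+o(1)\|\tilde f\|^2=\tfrac12\big[\Lambda(h+\eps)+\Lambda(h-\eps)\big]-\big(\tfrac12-o(1)\big)\|\tilde f\|^2+o(1).
\]
Finally, for $\eps\ge0$ we have $\|\tilde f\|\ge\frac12(\|f_{h+\eps}\|-\|f_{h-\eps}\|)\ge\eps/\sigma-o(k^{-2})$.
\end{proof}

\begin{lem}\label{lem:A}
The expansion \eqref{eq:second} holds, and $h_t=k^2+O(k^{3/2})$. Let $I(\zeta)=\frac\nu k(A_t-A_t(h_t+\zeta))$ and $\mathsf b=15/(16\sigma^2)$. Then $I(\zeta)\to\mathsf b\zeta^2$ locally uniformly, and $I(\zeta)\ge c\zeta^2-1$ whenever $h_t+\zeta\in J$. Consequently, uniformly for bounded $\tau$,
\begin{equation}\label{eq:shift}
m_{t+\tau k}=m_t+\tau kh_t+O(k),\qquad h_{t+\tau k}=h_t+\nu\tau/2\mathsf b+o(1).
\end{equation}
\end{lem}

\begin{proof}
We have $A_t(h)\le th-h^{5/2}/2\nu\sigma^2$ for all $h$. The right side is concave, with maximum $\frac35tk^2=L^*t^{5/3}$ at $h=k^2$ and second derivative of order $-k$ there. By Lemma~\ref{lem:Lambda}(i), the two sides differ by $(\nu+4d\alpha+o(1))tk/5\asymp k^4$ on $J$. This proves the first sentence.

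On $J$ we have $\kappa\sim k$, $\kappa'\sim1/2k$ and $\kappa''\sim-1/4k^3$. Apply the discrete product rule to $\kappa\Lambda$ and use Lemma~\ref{lem:Lambda}. This gives
\[
\tfrac12\big[I(\zeta+\eps)+I(\zeta-\eps)\big]-I(\zeta)=\big(\tfrac12+\tfrac12-\tfrac1{16}+o(1)\big)\frac{\eps^2}{\sigma^2}+o(1)=(\mathsf b+o(1))\eps^2+o(1).
\]
Since $I\ge0$ and $I(0)=0$, two special cases are
\[
I(\zeta)=2I(\zeta/2)+(\mathsf b+o(1))\zeta^2/2+o(1),\qquad I(\zeta)\le(2\mathsf b+o(1))\zeta^2+o(1).
\]
The first gives the lower bound on $I$. Iterate it $j$ times and apply the second to $I(2^{-j}\zeta)$. For bounded $\zeta$ this gives $I(\zeta)=\mathsf b\zeta^2+O(2^{-j})+o(1)$. Finally, \eqref{eq:shift} follows from $A_{t+\tau k}(h)=A_t(h)+\tau kh$.
\end{proof}

\subsection{The density of peaks}

\begin{lem}\label{lem:shape}
There is a function $\delta_k\to0$ with the following property. Fix $M$, and let $k$ be large and $h\in J$. Outside an event of probability $\exp(-h^2/2\sigma^2-Mk^3)$, every $y\in\bar Q_1$ with $\xi(y)=\max_{B(y,1/2)}\xi\ge h$ is within $k^{-1/2}$ of a critical point $z$ of $\bar\xi$ such that $\xi$ is $\delta_k$-regular on $B(z,r_1+1)$.
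\end{lem}

\begin{proof}
By a diagonal argument, it suffices to treat a fixed small $\delta$. By Borell's inequality, outside an event of probability $e^{-ck^8}$, the field varies by at most $1$ between points of $Q_3$ at distance at most $k^{-4}$. We take a union bound over a $k^{-4}$-net. By stationarity we may then replace $y$ by $o$ and assume $\xi(o)\ge h-1$ and $\xi(o)\ge\max_{Q_{1/3}}\xi-1$.

Fix $\eps>0$. The event $\xi(o)>(1+\eps)k^2$ has negligible probability. On $Q_{r_1+2}$, the field $\eta(x)/(k+k^2|x|^2)$ has variance $o(k^{-3})$ by \eqref{eq:eta}, and expected supremum $O(1/k)$. So its modulus exceeds $\eps$ somewhere with probability at most $e^{-M'k^3}$, for any fixed $M'$. This event is independent of $\{\xi(o)\ge h-1\}$, which has probability at most $e^{-h^2/2\sigma^2+Ch}$.

Outside these events, compare $\xi(o)$ with $\xi(x)$ at $x=\sqrt{\eps/k}\,G/|G|$. This gives $|G|\le C\sqrt\eps\,k^{3/2}$. Hence $\xi$ is $C\sqrt\eps$-regular on $Q_{r_1+2}$, and Lemma~\ref{lem:centre} supplies $z$.
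\end{proof}

We enlarge $\delta_k\to0$ so that $\delta_k\ge k^{-1/4}$ and every $f_h$ with $h\in J$ is $\delta_k/2$-regular on $Q_1$.

\begin{defn}
A \emph{peak} is a point $z$ such that $\nabla\bar\xi(z)=0$ and $\xi$ is $\delta_k$-regular on $B(z,1)$. Its eigenvalue is $\lambda_z\triangleq\lambda(\xi;B(z,1))$. The peak is \emph{strong} if $\xi$ is $\delta_k$-regular on $B(z,r_1+1)$.
\end{defn}

Suppose two peaks are at distance $r\le1$. Adding their regularity inequalities gives $r=o(k^{-1/2})$, so they coincide by Lemma~\ref{lem:centre}. Thus a cell contains at most one peak. The peak and its eigenvalue are determined by the field in the closed $1$-neighbourhood of the cell.

\begin{prop}\label{prop:density}
Let $\mathfrak n(h)$ be the expected number of peaks with $\lambda_z>h$ per unit volume. Uniformly in $h\in J$,
\[
\mathfrak n(h)\sim\frac{\alpha^d}{\sqrt2\,\pi^{(d+1)/2}}\Big(\frac{k^2}\sigma\Big)^{d-1}e^{-\Lambda(h)} .
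\]
\end{prop}

\begin{proof}
Let $E$ be the set of functions that are $\delta_k$-regular on $Q_1$ and have $\lambda(\cdot\,;Q_1)>h$. It is open in the uniform topology. The field $\nabla\bar\xi$ is smooth and Gaussian with non-degenerate marginals. So the weighted Kac--Rice formula \cite[Theorem 6.4]{AW09} holds for bounded continuous weights, and by monotone convergence for indicators of open sets. It reads
\[
\mathfrak n(h)=p_G(0)\,\E\big[|\det\nabla^2\bar\xi(o)|\,\1_{\{\xi\in E\}}\,\big|\,G=0\big],
\]
where the density of $G$ satisfies $p_G(0)\sim(4\pi\alpha^2\sigma^2)^{-d/2}$. By Lemma~\ref{lem:centre}, the determinant has modulus $(1+o(1))(2\alpha^2k^2)^d$ on $E$. Let $\xi^0=\xi-\E[\xi|G]$ be the conditioned field. Its Cameron--Martin space is $\mathcal H_0$. It remains to prove that
\begin{equation}\label{eq:goal}
\P(\xi^0\in E)\sim\frac{\sigma}{\sqrt{2\pi}\,k^2}\,e^{-\Lambda(h)} .
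\end{equation}

Let $f=f_h$, let $\phi$ be its ground state in $Q_1$, and put $V=\int\xi^0\phi^2$. Then $\Var V\to\sigma^2$. We have $f(o)>h$, so minimality forces $\lambda(f;Q_1)=h$. Every $f'\in\mathcal H_0$ near $f$ with $\int f'\phi^2\ge\int f\phi^2$ is admissible in Lemma~\ref{lem:Lambda}(ii). Hence $f=\beta\,\E[V\xi^0(\cdot)]$, where $\beta=\|f\|/\sqrt{\Var V}\sim k^2/\sigma^2$. The Cameron--Martin formula gives
\[
\P(\xi^0\in E)=e^{-\|f\|^2/2}\,\E\big[e^{-\beta V};\ f+\xi^0\in E\big].
\]
Write $\xi^0=\xi^1+Vf/(\beta\Var V)$, with $\xi^1$ independent of $V$.

If $0<V\le1$ and $\sup_{Q_1}|\xi^1|\le\sqrt k$, then $f+\xi^0$ is $\delta_k$-regular and has eigenvalue at least $h+V$. So the last expectation is at least $(1-o(1))/(\sqrt{2\pi}\sigma\beta)$.

Conversely, suppose $f+\xi^0\in E$. Then $|V|=o(k^2)$, and Lemma~\ref{lem:spec}(v) gives
\[
0<V+\frac1{\alpha k}\int(\xi^0-\xi^0(o))^2\phi^2\le V+k^{-2}S+o(k^{-2})V^2,\qquad S\triangleq\frac{2k}\alpha\int(\xi^1-\xi^1(o))^2\phi^2 .
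\]
Here we used \eqref{eq:trace}, whose bound passes to orthogonal projections in $L^2(\P)$. For the same reason $\E S\to0$. The display implies $V\ge-2k^{-2}S$. Since $S$ is independent of $V$, the expectation is at most
\[
\frac{1+o(1)}{\sqrt{2\pi}\sigma\beta}\,\E e^{2\beta k^{-2}S}.
\]
Now $S$ is a non-negative Gaussian quadratic form whose trace tends to zero, and $\beta k^{-2}$ is bounded. So the last factor tends to one. With Lemma~\ref{lem:Lambda}(ii), this proves \eqref{eq:goal}.
\end{proof}

\section{Localisation on the peaks}\label{sec:red}

For a constant $M_0$ to be chosen below, let $\Pi$ be the set of peaks with
\[
|\lambda_z-k^2|\le k^{7/4},\qquad\big|\nu|z|-\Lambda(\lambda_z)\big|\le M_0k^3 .
\]
Every $z\in\Pi$ has $|z|=R(1+O(k^{-1/4}))$. Put $Y_z(x)=Y(x,z;\lambda_z,0.9k^2)$ and
\[
\Psi_z(s,x)\triangleq s\lambda_z-\kappa(\lambda_z)d(x,z)+Y_z(x)+c_2k,\qquad c_2\triangleq\int_0^\infty\big(1-\sqrt{1-\varrho}\big).
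\]

\begin{prop}\label{prop:red}
Fix $\ell$. Outside an event of probability $e^{-ck^3}$, the following holds for all $x,x'\in Q_\ell$ and $|s-t|\le k^{3/2}$, with uniform error terms. There are measures $v_z\le v(s,x,\cdot)$, $z\in\Pi$, with masses $u_z$, such that:
\begin{enumerate}
\item[(i)] $u(s,x)\le\sum_{z\in\Pi}u_z+e^{A_t-k^4}$;
\item[(ii)] $\log u_z\le\Psi_z(s,x)+o(k)$, with equality if $\Psi_z(s,x)\ge A_t-k^4$;
\item[(iii)] the image of $v_z/u_z$ under $\sqrt k\exp_z^{-1}$ is within $o(1)$ of $N(0,\alpha^{-1}\Id)$ in total variation;
\item[(iv)] $|Y_z(x)-Y_z(x')|\le C(1+k\,d(x,x'))$.
\end{enumerate}
\end{prop}

\subsection{The good event}

Fix a large constant $A$ and a numerical constant $\theta\in(0.995,1)$ close to $1$. Put $\mathcal M=\{y\in\bar Q_{1.1R}:\xi(y)\ge0.9k^2\}$. Outside an event of probability $e^{-ck^3}$, the following four statements hold.
\begin{enumerate}
\item[(G1)] $\xi(y)^2\le2\sigma^2(\nu|y|+|y|^{3/4}+k^3)$ for all $y\in\HH^d$.
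\item[(G2)] No two points of $\mathcal M$ are at a distance in $[r_0+5,R/3]$.
\item[(G3)] $w(x,z;\lambda,m)\le\exp(-\sqrt\lambda\,d(x,z)+Ck^4)$ for all $x,z\in Q_{AR}$, $\lambda\in[k^2/3,Ak^2]$ and $0\le m\le\theta\lambda$.
\item[(G4)] If $\xi(y)=\max_{B(y,1/2)}\xi\ge h$ and $\nu|y|\le h^2/2\sigma^2+M_1k^3$ for an integer $h\in J$, then $y$ is within $k^{-1/2}$ of a strong peak. Here $M_1$ is any fixed constant.
\end{enumerate}

Indeed, (G1) follows by summing \eqref{eq:Borell} over cells. For (G2), there are $O(e^{(1.1+1/3)\nu R})$ relevant pairs of cells. By independence, both cells of a pair meet $\mathcal M$ with probability at most $e^{-(1.62-o(1))\nu R}$.

For (G3), apply Proposition~\ref{prop:pass}(i) with $\beta=\frac12$ and radius $r_1+1$ to all centres of cells and all integer $\lambda,m$. There are $e^{O(k^4)}$ choices, so Markov's inequality suffices. Monotonicity, (G1) and \eqref{eq:Harnack} extend the bound to all arguments.

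For (G4), sum Lemma~\ref{lem:shape} over cells and over $h$, with $M$ large. The sum of the probabilities is at most $e^{-k^3}$.

If $z\in\Pi$, the maximum of $\xi$ on $\bar B(z,1)$ is at least $\lambda_z$ and is attained within $o(k^{-1/2})$ of $z$. For $M_1$ large, (G4) therefore implies that all peaks in $\Pi$ are strong. The same sum of probabilities shows that
\begin{equation}\label{eq:strong}
\E\,\#\{z\in\Pi:z\text{ is not strong}\}\le e^{-k^3}.
\end{equation}
By (G2), $\mathcal M$ splits into \emph{islands} of diameter less than $r_0+5$, at mutual distance more than $R/3$.

\subsection{Proof of Proposition~\ref{prop:red}}

We work on the good event. Part (iv) follows from (G1) and \eqref{eq:Harnack}. The \emph{weight} of a set of paths is its contribution to the Feynman--Kac formula for $u(s,x)$. We discard finitely many sets of paths, each of weight at most $e^{A_t-2k^4}$.

\medskip
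\textit{Step 1: only one island is visited.} Consider paths in $Q_{AR}$ along which $\xi\le\theta lk^2$, and which visit points $y,y'$ in this order with $|y|+d(y,y')\ge aR$. Apply (G3) twice with $\lambda=lk^2$, and sum over the cells of $y$ and $y'$. The weight is at most
\[
\exp\big((F(l,a)+o(1))kR\big),\qquad F(l,a)\triangleq\tfrac52l-a\sqrt l .
\]
This is to be compared with $A_t=(\frac32+o(1))kR$.

Now let $aR$ be the largest distance from $o$ reached by the path. By (G1) and \eqref{eq:exit}, the paths with $a\ge A-1$ have weight at most $\sum_{r\ge(A-2)R}\exp(Ct\sqrt r-r^2/6t)\le1$. For the others, $\xi\le(\sqrt a+o(1))k^2$ along the path. So those with $a\le\frac14$ have weight at most $e^{(5/4+o(1))kR}$.

The function $F(\sqrt a,a)$ has its unique maximum $\frac32$ at $a=1$. Splitting $[\frac14,A]$ into short intervals and taking $\theta$ close to $1$, we discard all paths with $|a-1|>0.001$. Along the remaining paths, $\xi\le1.001k^2$. As $F(0.995,0.999)<\frac32$, we may also discard the paths along which $\xi\le0.99k^2$. By (G1), points of $\mathcal M$ have $|y|\ge0.8R$. As $F(1.01,0.8+\frac13)<\frac32$, we may discard the paths that meet two islands.

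\medskip
\textit{Step 2: the island carries a peak in $\Pi$.} Let the visited island have maximum $H\ge0.99k^2$, attained at $y$. Write $\nu|y|=H^2/2\sigma^2+D$. By (G1), $D\ge-Ck^3$. The remaining paths that visit this island have weight at most
\[
e^{sH}w(x,y;H,0.9k^2)\le\exp\big(A_t+Ck^4-ck(H-k^2)^2-\sqrt H\,D/\nu\big).
\]
Here we used (G3) and the first paragraph of the proof of Lemma~\ref{lem:A}. There are $e^{O(k^4)}$ islands. So we may discard all except those with $|H-k^2|\le Ck^{3/2}$ and $|D|\le Ck^3$.

For these, (G4) provides a strong peak $z$ within $k^{-1/2}$ of $y$, and $\lambda_z=H+O(k)$. For a suitable constant $M_0$, we have $z\in\Pi$. The island lies in $B(z,r_1)$.

\medskip
\textit{Step 3: the path arrives early and stays close.} For $z\in\Pi$, let $\xi_z$ equal $\xi$ on $B(z,r_1)$ and $\xi\wedge0.9k^2$ elsewhere. As $z$ is strong, $\xi_z=\xi$ on $B(z,r_1+1)$. Each remaining path satisfies $T_z\le s$ and sees only the potential $\xi_z$, for some $z\in\Pi$.

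Put $B=B(z,k^{15/4})$. Let $v_z$ be the Feynman--Kac measure of $W_s$ with potential $\xi_z$, restricted to paths that have $T_z\le t/2$ and stay in $B$ during $[T_z,s]$. Since $\xi_z\le\xi$, we have $v_z\le v(s,x,\cdot)$.

Let $H=\max\xi_z=\lambda_z+O(k)$. By the definition of $\Pi$, $sH-\sqrt H|z|\le A_t+Ck^4$. Also
\[
\big(\sqrt H-\sqrt{H-k^{3/2}}\big)|z|\sim k^{3/2}t/5 .
\]
So, by (G3), the paths with $t/2<T_z\le s$ have weight at most
\begin{equation}\label{eq:late}
e^{sH-k^{3/2}t/2}\,w(x,z;H-k^{3/2},0.9k^2)\le e^{A_t-ck^{9/2}} .
\end{equation}

Next let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,r_1]$, $0\le\vartheta'\le1$, and $\vartheta'=1$ on $[r_1+1,\infty)$. The function $\Phi=\exp(k\vartheta(d(\cdot,z))/4)$ satisfies $\Delta\Phi\le(H-\xi_z)\Phi$. By optional stopping, the paths that leave $B$ during $[T_z,s]$ have weight at most
\[
e^{sH}w(x,z;H,0.9k^2)\,e^{-ck^{19/4}}\le e^{A_t-ck^{9/2}} .
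\]
Summing over the $e^{O(k^4)}$ peaks proves (i).

\medskip
\textit{Step 4: the spectral expansion.} Let $p_{s'}$ be the Dirichlet heat kernel of $\Delta+\xi_z$ in $B$, and let $\lambda_1,\lambda_2,\phi$ be as in Lemma~\ref{lem:spec}. Comparison with the free kernel gives $\|p_{k^{-2}}(y,\cdot)\|_2\le k^C$. So for $s'\ge t/3$,
\[
\big\|p_{s'}(y,\cdot)-e^{s'\lambda_1}\phi(y)\phi\big\|_1\le\vol(B)^{1/2}k^Ce^{s'\lambda_2}\le e^{s'\lambda_1-ck^4},
\]
because $\vol(B)=e^{o(k^4)}$ and $\lambda_1-\lambda_2\ge\alpha k$. For $y\in\partial B(z,r_1)$, Lemma~\ref{lem:spec}(iii) and (iv) show that this error is $o(1)$ relative to the main term.

Apply the strong Markov property at $T_z$. Then (iii) follows from Lemma~\ref{lem:spec}(iii). Since $t|\lambda_1-\lambda_z|\to0$, we also get
\[
u_z=\exp\Big(s\lambda_z-k\int_0^{r_1}\sqrt{1-\varrho}+o(k)\Big)\,\EE_x\Big[e^{\int_0^{T_z}(\xi\wedge0.9k^2-\lambda_z)(W_r)dr};\ T_z\le t/2\Big].
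\]
If we drop the restriction $T_z\le t/2$, the right side becomes $e^{\Psi_z(s,x)+o(k)}$, because $\kappa(\lambda_z)\sim k$ and $\varrho=0$ beyond $r_1$. By \eqref{eq:late} with $\lambda_z$ in place of $H$, dropping it adds at most $e^{A_t-ck^{9/2}}$. This proves (ii).\qed

\section{The limit law and complete localisation}\label{sec:law}

For $z\in\Pi$, let $\omega_z$ be its direction from $o$, and put
\[
y_z\triangleq\frac{t\lambda_z-\kappa(\lambda_z)|z|-m_t}{k},\qquad\zeta_z\triangleq\lambda_z-h_t .
\]
Condition on the field in the $1$-neighbourhood of a cell that contains a peak $z$. This fixes $z$ and $\lambda_z$. The field outside $B(z,r_1)$ keeps its original law, because $r_1>r_0+2$. Hence Proposition~\ref{prop:pass} applies to $Y_z(x)$ inside any expected sum over $\Pi$. We use this repeatedly.

\subsection{Counting the peaks}

\begin{lem}\label{lem:count}
Let $\mathcal N(y,L)=\E\,\#\{z\in\Pi:y_z>y,\ \zeta_z\in L\}$.
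\begin{enumerate}
\item[(i)] For all $y\in\RR$ and $j\in\mathbb Z$, $\ \mathcal N(y,[j,j+1])\le C\exp(-\nu y+Ck^{-1/4}|y|-cj^2)$.
\item[(ii)] For a fixed bounded interval $L$ of positive length, $\mathcal N(y,L)\sim Ke^{-\nu y}\mathsf g(L)$ uniformly in $|y|\le\log^2k$.
\end{enumerate}
\end{lem}

\begin{proof}
A peak with $\lambda_z=h$ has $y_z>y$ exactly when $|z|<r(h)\triangleq(th-m_t-ky)/\kappa(h)$. By the definitions of $m_t$ and $I$,
\begin{equation}\label{eq:r}
\nu r(h)-\Lambda(h)=-\frac k{\kappa(h)}\big(I(h-h_t)+2d\log k+\nu y\big),\qquad\frac k{\kappa(h)}=1+O(k^{-1/4}).
\end{equation}
Peaks with $\lambda_z\in(h,h+k^{-2}]$ and $y_z>y$ lie in $Q_{r(h)+C}$. By Proposition~\ref{prop:density}, their expected number is at most $Ck^{2d-2}e^{\nu r(h)-\Lambda(h)}$. Summing over $O(k^2)$ such intervals and using Lemma~\ref{lem:A} gives (i).

In (ii), the constraint on $|z|$ in the definition of $\Pi$ removes a negligible fraction of $Q_{r(h)}$. So $\mathcal N(y,L)\sim\int_{h_t+L}\vol(Q_{r(h)})\,|d\mathfrak n(h)|$. We integrate by parts. The boundary terms are $O(k^{-2}e^{-\nu y})$. Moreover
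\[
r'(h)=\frac{t-\kappa'(h)r(h)}{\kappa(h)}\sim\frac{4t}{5k}=\frac{k^2}{\nu\sigma^2}.
\]
Proposition~\ref{prop:density}, \eqref{eq:r} and Lemma~\ref{lem:A} now give
\[
\mathcal N(y,L)\sim\frac{|S^{d-1}|}{2^\nu\,\nu\sigma^2}\cdot\frac{\alpha^d\sigma^{1-d}}{\sqrt2\,\pi^{(d+1)/2}}\ e^{-\nu y}\int_Le^{-\mathsf b\zeta^2}d\zeta .
\]
The integral equals $4\sigma\sqrt{\pi/15}\,\mathsf g(L)$, and $|S^{d-1}|=2\pi^{d/2}/\Gamma(d/2)$. This gives the constant $K$.
\end{proof}

By \eqref{eq:r} and Lemma~\ref{lem:Lambda}(i), a peak with $|y_z|\le\log^2k$ and bounded $\zeta_z$ satisfies
\begin{equation}\label{eq:radius}
|z|=R_t+\big(\zeta_z+o(1)\big)\frac{k^2}{\nu\sigma^2}.
\end{equation}

Fix $\ell$ and put $\bar y_z=y_z+Y_z(o)/k+\ell|\zeta_z|$. On the event of Proposition~\ref{prop:red},
\begin{equation}\label{eq:dom}
\Psi_z(t+\tau k,x)\le m_t+\tau kh_t+k\bar y_z+Ck\qquad(|\tau|\le\ell,\ x\in Q_\ell).
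\end{equation}

\begin{lem}\label{lem:trunc}
For $|y|\le\log^2k$ and $y'\in\RR$,
\[
\P\Big(\sum_{z\in\Pi:\ y_z\le y}e^{k\bar y_z}>e^{ky'}\Big)\le Ce^{\nu y-2\nu y'} .
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:pass}(i), the conditional expectation of $e^{2\nu Y_z(o)/k}$ is bounded. Split the ranges of $y_z$ and $\zeta_z$ into unit intervals and apply Lemma~\ref{lem:count}(i). This gives $\E\sum_{y_z\le y}e^{2\nu\bar y_z}\le Ce^{\nu y}$. Now use $\sum e^{k\bar y_z}\le(\sum e^{2\nu\bar y_z})^{k/2\nu}$ and Markov's inequality.
\end{proof}

\subsection{Poisson convergence}

\begin{prop}\label{prop:Poisson}
Fix $M$ and $\ell$, and let $\varsigma^2=\frac1{4\nu}\int_0^\infty\varrho$. There are random variables $X_z$ such that the finite point process
\[
\{(y_z,\zeta_z,\omega_z,X_z/k):z\in\Pi,\ y_z>-M\}
\]
converges in law to the Poisson process with intensity
\[
K\nu e^{-\nu y}\1_{\{y>-M\}}dy\otimes\mathsf g\otimes d\omega\otimes N(0,\varsigma^2).
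\]
Moreover, $\max_z\sup_{x\in Q_\ell}|Y_z(x)-X_z-c_1k|/k\to0$ in probability, where the maximum is over the same peaks.
\end{prop}

\begin{proof}
We first omit the last coordinate. Lemma~\ref{lem:count} and rotation invariance give tightness and convergence of the intensity measure. For a finite union of boxes, let $\chi_n$ indicate that cell $n$ contains a peak counted in this union. Call two cells neighbours, $n\sim n'$, if their distance is at most $r_0+2$. Then $\chi_n$ is independent of the indicators of all non-neighbours of $n$.

By the Chen--Stein bound \cite[Theorem 1]{AGG89}, the total variation distance between $\sum\chi_n$ and the Poisson law with the same mean is at most
\[
2\sum_{n\sim n'}\E\chi_n\,\E\chi_{n'}+2\sum_{n\sim n',\,n\ne n'}\E[\chi_n\chi_{n'}].
\]
The first sum tends to zero, because $\sum\E\chi_n$ is bounded and $\max\E\chi_n\to0$. Two distinct peaks in neighbouring cells are at a distance in $(1,r_1)$, so neither is strong. The second sum therefore tends to zero by \eqref{eq:strong}. Means and void probabilities thus converge on finite unions of boxes. This implies convergence to the Poisson process.

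Let $X_z$ be $1/2k$ times the integral of $\xi$ along the first $R(1-k^{-1/8})$ units of the geodesic from $o$ to $z$. The field in the ball of that radius is independent of $\Pi$ and its eigenvalues. Conditionally on these, the $X_z/k$ are centred Gaussian variables with variance
\[
(1+o(1))\,\frac{2\sigma^2R}{4k^4}\int_0^\infty\varrho\ \longrightarrow\ \varsigma^2 .
\]
Two rays whose angle is bounded below are within $r_0$ of each other only on a bounded set. So the corresponding covariance is $O(k^{-4})$. The limiting directions are almost surely distinct, and the marked process converges.

For fixed $x$, the geodesics from $x$ and $o$ to $z$ approach each other exponentially fast. Hence $X(x,z)-X_z$ has variance $o(k^2)$. By Proposition~\ref{prop:pass}(ii), the expected number of our peaks with $|Y_z(x)-X_z-c_1k|>\eps k$ tends to zero for each $\eps>0$. Proposition~\ref{prop:red}(iv) makes this uniform in $x\in Q_\ell$.
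\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
For the peaks with $y_z>-M$, put $y_z^*=y_z+X_z/k+c_1+c_2-c_*$. We have $d(x,z)-|z|=b_{\omega_z}(x)+o(1)$ and $\kappa(\lambda_z)\sim k$. So Proposition~\ref{prop:Poisson} gives
\[
\frac{\Psi_z(t+\tau k,x)-a_t-\tau kh_t}k=y_z^*+\tau\zeta_z-b_{\omega_z}(x)+o(1)
\]
in probability, uniformly for $|\tau|\le\ell$ and $x\in Q_\ell$.

Adding independent $N(0,\varsigma^2)$ variables to a Poisson process with intensity $K\nu e^{-\nu y}dy$ on $\RR$ multiplies its intensity by $e^{\nu^2\varsigma^2/2}$. By \eqref{eq:cstar},
\[
c_*=\nu^{-1}\log K+c_1+c_2+\nu\varsigma^2/2 .
\]
Hence, as $t\to\infty$ and then $M\to\infty$, the points $(y_z^*,\zeta_z,\omega_z)$ converge to the Poisson process in the theorem.

Apply Lemma~\ref{lem:trunc} with $y=-M$ and $y'=-M/4$, together with \eqref{eq:dom}. Outside an event of probability $Ce^{-\nu M/2}$,
\begin{equation}\label{eq:rest}
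\sum_{z\in\Pi:\ y_z\le-M}e^{\Psi_z(t+\tau k,x)}\le\exp\big(a_t+\tau kh_t-(M/4-C)k\big)
\end{equation}
for all $|\tau|\le\ell$ and $x\in Q_\ell$. By Proposition~\ref{prop:red}, $u$ lies between $\max_zu_z$ and $\sum_zu_z+e^{A_t-k^4}$. The number of peaks with $y_z>-M$ is tight. Letting $t\to\infty$ and then $M\to\infty$ proves the functional limit.

At $(\tau,x)=(0,o)$ the limit is $\max_iy_i$, with distribution function $\exp(-e^{-\nu y})$. By stationarity the same limit holds at every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $Z_t$ maximise $\Psi_z(t,o)$ over $\Pi$, with any measurable rule for ties and $Z_t=o$ if $\Pi$ is empty. The two largest values of $y_i$ in the limiting process are almost surely distinct. Together with \eqref{eq:rest} and Proposition~\ref{prop:red}(i) and (ii), this shows that $u_{Z_t}/u(t,o)\to1$ in probability. Since $v_{Z_t}\le v(t,o,\cdot)$, part (i) follows from Proposition~\ref{prop:red}(iii).

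The limiting intensity is a product measure. So the marks $(\zeta_i,\omega_i)$ of the highest point have law $\mathsf g\otimes d\omega$ and are independent of its height. Part (ii) follows from \eqref{eq:radius}.
\end{proof}

\section{The almost sure asymptotics}\label{sec:as}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
The expansion \eqref{eq:second} was proved in Lemma~\ref{lem:A}. By stationarity we may take $x=o$. Put
\[
\mathcal D(s)\triangleq\frac{\log u(s,o)-m_s}{k_s\log k_s}.
\]
We must show that $\liminf\mathcal D=0$ and $\limsup\mathcal D=2/\nu$ almost surely.

Let $t_j=Mj^{3/2}$, with $M$ a large constant. We use the preceding sections at $t=t_j$. Then $k\asymp M^{1/3}\sqrt j$ and $t_{j+1}-t_j\asymp M^{2/3}k$. By Borel--Cantelli, the event of Proposition~\ref{prop:red} holds for all large $j$. Fix $\eps\in(0,1/\nu)$.

\medskip
\textit{Upper bounds.} Let $y=(2/\nu+\eps)\log k$, and let $\ell$ be large in terms of $M$. Apply Lemma~\ref{lem:count}(i), and Lemma~\ref{lem:trunc} with $y'=y$. Outside an event of probability $Ck^{-2-\nu\eps}$, no peak in $\Pi$ has $y_z>y$, and $\sum_ze^{k\bar y_z}\le e^{ky}$. These probabilities are summable in $j$. By Proposition~\ref{prop:red}, \eqref{eq:dom} and \eqref{eq:shift}, almost surely
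\[
\log u(s,o)\le m_s+ky+Ck\qquad\text{for all }s\in[t_j,t_{j+1}]\text{ and all large }j .
\]
Thus $\limsup\mathcal D\le2/\nu$. By Theorem~\ref{thm:law}, $\mathcal D(s)\to0$ in probability. So $\liminf\mathcal D\le0$ almost surely.

\medskip
\textit{Lower bounds.} Let $y=b\log k$ with $b$ a fixed real number. Let $\mathcal E_j(b)$ be the event that some $z\in\Pi$ has $y<y_z\le y+1$ and $|\zeta_z|\le1$. By Lemma~\ref{lem:count}(ii), the expected number of such peaks is of order $k^{-\nu b}$. Colour the cells with boundedly many colours, so that neighbours get different colours. Cells of one colour are independent, and some colour carries a fixed fraction of the expectation. Hence
\begin{equation}\label{eq:void}
\P(\mathcal E_j(b))\ge1-\exp\big(-ck^{-\nu b}\big).
\end{equation}
By Proposition~\ref{prop:pass}(ii), the expected number of these peaks with $Y_z(o)\le-k(\log k)^{2/3}$ is at most $k^Ce^{-c(\log k)^{4/3}}$. This is summable in $j$. So, by Proposition~\ref{prop:red}(ii) and \eqref{eq:shift}, almost surely for all large $j$ the event $\mathcal E_j(b)$ implies
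\[
\inf_{s\in[t_j,t_{j+1}]}\mathcal D(s)\ge b-o(1).
\]

For $b=-\eps$, \eqref{eq:void} and Borel--Cantelli show that $\mathcal E_j(b)$ occurs for all large $j$. Thus $\liminf\mathcal D\ge-\eps$.

For $b=2/\nu-\eps$, \eqref{eq:void} gives $\P(\mathcal E_j(b))\ge cj^{-1+\nu\eps/2}$, which is not summable. By \eqref{eq:radius}, this event depends only on the field in the shell $\{\,||x|-R_{t_j}|\le C_0k^2\}$, where $C_0$ does not depend on $M$. By \eqref{eq:shift} and Lemma~\ref{lem:Lambda}(i), $R_{t_{j+1}}-R_{t_j}\ge cM^{2/3}k^2$ for large $j$. For $M$ large, the shells are eventually more than $r_0$ apart, so the events are independent. By the second Borel--Cantelli lemma, infinitely many of them occur. Thus $\limsup\mathcal D\ge2/\nu-\eps$. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
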